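\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\defi}{def}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^{1,2}(\R^n)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\df}{\delta_f(u,\kappa)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of quantitative radial symmetry]{A short proof of quantitative radial symmetry for semilinear equations in~$\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Gidas, Ni \& Nirenberg on the radial symmetry of decaying positive solutions to $\Delta u+f(u)=0$ in $\R^n$ was made quantitative by Ciraolo, Cozzi \& Gatti, who studied $\Delta u+\kappa(x)f(u)=0$ with $\kappa$ close to a constant. We give short and self-contained proofs of their two theorems.

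For energy solutions, the argument replaces their logarithmic rate in $\D$ with a linear one, which is optimal. For non-energy solutions, it shows that the hypotheses keep the oscillation of $\kappa$ away from zero, and the stated estimates follow from this.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $n\ge3$ and consider the equation
\begin{equation}\label{eq:main}
\Delta u+\kappa(x)f(u)=0\quad\text{in }\R^n.
\end{equation}
When $\kappa$ is a positive constant and $f$ is suitably regular, Gidas, Ni \& Nirenberg~\cite{gnn} showed by moving planes that positive solutions with enough decay are radial and decreasing about some point. Ciraolo, Cozzi \& Gatti~\cite{ccg} asked how much of this survives when $\kappa$ is only close to a constant. They obtained one stability theorem for solutions of finite energy and another for solutions with slow decay.

Our purpose is to prove both theorems more simply. The hypotheses are unchanged, the conclusions are stronger, and no result of~\cite{ccg} is assumed. We first review the earlier work and then devote one subsection to each theorem.

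\subsection{Earlier quantitative results}
Set $2^*=\frac{2n}{n-2}$ and $p=2^*-1$. The energy space $\D$ consists of the functions $v\in L^{2^*}(\R^n)$ with $\nabla v\in L^2(\R^n)$. It is normed by $\|\nabla v\|_{L^2(\R^n)}$, and we write $S>0$ for the constant in the Sobolev inequality $S\|v\|_{L^{2^*}(\R^n)}\le\|\nabla v\|_{L^2(\R^n)}$.

For $f(u)=u^p$ and $\kappa\equiv1$, all positive solutions of~\eqref{eq:main} are known explicitly, by Caffarelli, Gidas \& Spruck~\cite{cgs}. Ciraolo, Figalli \& Maggi~\cite{cfm} proved a linear bound for the distance in $\D$ between an approximate solution and this family. Sums of several such solutions were treated in~\cite{fg,dsw}. These works use the explicit solutions and the spectrum of the linearized operator, neither of which is available for a general $f$.

For general nonlinearities one turns to quantitative forms of the method of moving planes, which go back to Rosset~\cite{ros} and Aftalion, Busca \& Reichel~\cite{abr}. In a ball, a power-type rate was obtained by Ciraolo, Cozzi, Perugini \& Pollastro~\cite{ccpp}, and by Shen \& Xie~\cite{sx} for the fractional Laplacian. For energy solutions in the whole space the rate of~\cite{ccg} is logarithmic, as is that of Gatti~\cite{gat} for the critical quasilinear equation. In these four papers, positivity is carried along a chain of balls by a weak Harnack inequality in order to push the plane past a critical position. We know of no proof of the theorems of~\cite{ccg} other than the original one.

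\subsection{Quantitative results for energy solutions}
Fix $C_0\ge1$ and $f_0,L>0$. As in~\cite{ccg}, we assume that $f\in C^{0,1}_\loc([0,+\infty))$ satisfies
\begin{alignat}{2}
|f(s)|&\le f_0s^p&&\quad\text{for }0\le s\le C_0,\label{eq:f1}\\
f(t)-f(s)&\le Lt^{p-1}(t-s)&&\quad\text{for }0\le s<t\le C_0,\label{eq:f2}
\end{alignat}
and we use the deficit
\[
\df\coloneqq\inf_{t\in\R}\|(\kappa-t)f(u)\|_{L^{(2^*)'}(\R^n)},\qquad (2^*)'=\frac{2n}{n+2}.
\]

\begin{theorem}\label{th:energy}
Suppose that $0\le\kappa\in L^\infty(\R^n)$ and that $f\in C^{0,1}_\loc([0,+\infty))$ fulfills~\eqref{eq:f1}--\eqref{eq:f2}. Let $u\in\D$, $u\not\equiv0$, be a weak solution of~\eqref{eq:main} with
\begin{equation}\label{eq:decay}
0\le u(x)\le\frac{C_0}{1+|x|^{n-2}}\quad\text{for a.e. }x\in\R^n,
\end{equation}
and let $\cO$ be the center of mass of $u^{2^*}$. Then
\begin{equation}\label{eq:Linfty}
|u(x)-u(y)|\le C\,\df^{\frac4{n+2}}\quad\text{whenever }|x-\cO|=|y-\cO|.
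\end{equation}
For every isometry $\Theta$ of $\R^n$ fixing $\cO$, the function $u_\Theta\coloneqq u\circ\Theta$ satisfies
\begin{equation}\label{eq:D12}
\|u-u_\Theta\|_{\D}\le C\,\df.
\end{equation}
The radial derivative of $u$ about $\cO$ satisfies
\begin{equation}\label{eq:mon}
\partial_ru(x)\le C\,\df^{\frac2{n+2}}\quad\text{for all }x\ne\cO.
\end{equation}
Here $C$ is determined by $n$, $C_0$, $f_0$, $L$, $\|f\|_{C^{0,1}([0,C_0])}$, and $\|\kappa\|_{L^\infty(\R^n)}$.
\end{theorem}

Theorem~1.1 of~\cite{ccg} gives these three estimates for $\df\in(0,1)$, with the bound $C\,|\log\df|^{-(n-2)/12}$ in each of them. For the last one it also requires $\kappa\in C^1(\R^n)$ and has the additional term $C\|\nabla\kappa\|_{L^\infty(\R^n)}$. Since $t^\alpha|\log t|^{(n-2)/12}$ is bounded on $(0,1)$ for every $\alpha>0$, that result is contained in Theorem~\ref{th:energy}. The exponents in~\eqref{eq:Linfty} and~\eqref{eq:D12} are optimal, see Remark~\ref{rem:sharp}.

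The proof rests on one linear estimate, Lemma~\ref{lem:key}. Let $w$ be the difference between $u$ and its reflection, restricted to one side of the plane. The lemma says that, as soon as $w_+$ is as large as a fixed multiple of the deficit, $w_-$ is controlled by $w_+$. We move the plane in from infinity and stop when the norm of $w_+$ equals that multiple of the deficit. At that moment all of $w$ is of the order of the deficit, and therefore so is the distance of the plane from the center of mass.

This removes the longest parts of the proof in~\cite{ccg}. There is no Harnack chain, and the plane is never pushed past a critical position. The center is known in advance, so no decomposition into slabs is needed to locate it, and monotonicity requires no barrier. The logarithm in~\cite{ccg} is the price of a chain whose length grows as the deficit tends to zero. It does not appear here because Lemma~\ref{lem:key} works in a fixed compact set.

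Several ingredients are borrowed. Starting the plane by testing with $w_+$ is the integral approach of~\cite{ter,dr}, used with the present deficit in~\cite{ccg}. The lower bound on the mass is from V\'etois~\cite{vet}, and we pass from reflections to rotations as in~\cite{ccg}. The positivity of a reflected kernel is the basis of the moving planes in integral form of Chen, Li \& Ou~\cite{clo}; see~\cite{mc} for the Bessel kernel. The center of mass appears in connection with moving planes in, for instance,~\cite{crv}. What we add is Lemma~\ref{lem:key} and the stopping argument based on it.

\subsection{Quantitative results for non-energy solutions}
When $\kappa$ is not constant, equation~\eqref{eq:main} may have positive solutions that decay too slowly to belong to $\D$, as shown by Ding \& Ni~\cite{dn}. For such solutions the deficit used in~\cite{ccg} is the essential oscillation
\[
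\defi(\kappa)\coloneqq\operatorname*{osc}_{\R^n}\kappa,
\]
and~\eqref{eq:decay} is replaced with
\begin{equation}\label{eq:slow}
\frac{\defi(\kappa)^\sigma}{C_0\,|x|^{n-2-\mu}}\le u(x)\le\frac{C_0}{\defi(\kappa)^\sigma|x|^\nu}\quad\text{for a.e. }|x|\ge R_0.
\end{equation}
Here $\mu,\nu\in(0,\frac{n-2}2]$, $\sigma>0$, and $R_0\ge1$, and the condition presupposes that $\defi(\kappa)>0$. In addition to~\eqref{eq:f1}--\eqref{eq:f2}, one assumes that
\begin{equation}\label{eq:f3}
f\text{ is non-decreasing on }[0,C_0]\quad\text{and}\quad s^{-p}f(s)\text{ is non-increasing on }(0,C_0].
\end{equation}

\begin{theorem}\label{th:slow}
Suppose that $0\le\kappa\in L^\infty(\R^n)$ and that $f$ fulfills~\eqref{eq:f1}, \eqref{eq:f2}, and~\eqref{eq:f3}. Let $u\in W^{1,2}_\loc(\R^n)$ be a local weak solution of~\eqref{eq:main} satisfying $0\le u\le C_0$ and~\eqref{eq:slow}. There are $\sigma_0,\gamma,\vartheta\in(0,1)$ such that, if $\sigma\le\sigma_0$, then
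\begin{equation}\label{eq:gap}
\defi(\kappa)\ge\gamma.
\end{equation}
As a consequence,
\begin{equation}\label{eq:slow1}
|u(x)-u(y)|\le3C_0\defi(\kappa)^\vartheta\quad\text{whenever }|x|=|y|,
\end{equation}
and, if $\kappa\in C^{0,\tau}(\R^n)$ with $\tau\in(0,1)$, then for every rotation $\Theta$ about the origin
\begin{equation}\label{eq:slow2}
\|u-u_\Theta\|_{C^2(\R^n)}\le C'\left(1+[\kappa]_{C^{0,\tau}(\R^n)}\right)\defi(\kappa)^{\vartheta/2}.
\end{equation}
The number $\sigma_0$ is determined by $n$, $\mu$, $\nu$. The numbers $\gamma$ and $\vartheta$ are determined by these and by $C_0$, $f_0$, $L$, $\|\kappa\|_{L^\infty(\R^n)}$, $R_0$. The constant $C'$ is determined by $n$, $C_0$, $f_0$, $L$, $\|\kappa\|_{L^\infty(\R^n)}$, $\tau$.
\end{theorem}

Estimates~\eqref{eq:slow1} and~\eqref{eq:slow2}, valid for $\sigma$ below some threshold $\sigma_0$, are the content of Theorem~1.2 of~\cite{ccg}. We stress the reason why they hold here: by~\eqref{eq:gap}, when $\sigma\le\sigma_0$ and the deficit is small, no solution satisfies~\eqref{eq:slow} at all. Behind this is a power-type lower bound for the oscillation of $\kappa$ in the presence of a slowly decaying solution, namely~\eqref{eq:claim} below, which involves no restriction on $\sigma$.

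We prove that bound by the method of moving spheres of Li \& Zhu~\cite{lz}, using the structure condition on $s^{-p}f(s)$ as in Li \& Zhang~\cite{lzh}. The error caused by $\kappa$ is absorbed by an explicit auxiliary function, an idea familiar from Chen \& Lin~\cite{chl}. As in~\cite{ccg}, the source of positivity is the singularity of the Kelvin transform.

\section{Proof of Theorem~\ref{th:energy}}\label{sec:energy}
\renewcommand\thesubsection{\bfseries Step \arabic{subsection}}

\noindent
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $w_\pm=\max\{\pm w,0\}$, and
\[
\Sigma\coloneqq\{x_n>0\},\qquad\bar x\coloneqq(x',-x_n),\qquad H_t(x)\coloneqq(4\pi t)^{-n/2}e^{-|x|^2/4t}.
\]
A function $w$ is called \emph{odd} if $w(\bar x)=-w(x)$. An odd function $w\in\D$ has zero trace on $\partial\Sigma$, so $w\chi_\Sigma$ and $w_\pm\chi_\Sigma$ belong to $\D$.

We begin with the linear estimate. Let $\delta>0$ and consider the equation
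\begin{equation}\label{eq:lin}
-\Delta w=cw+g\quad\text{in }\R^n,\qquad c\in L^\infty(\R^n),\quad cw\in L^{(2^*)'}(\R^n),\quad\|g\|_{(2^*)'}\le\delta.
\end{equation}
Every element of $\D$ is an admissible test function for it. Given an odd solution $w\in\D$, set
\[
a\coloneqq\|w_+\|_{L^{2^*}(\Sigma)},\qquad b\coloneqq\|w_-\|_{L^{2^*}(\Sigma)}.
\]
Testing with $\pm w_\pm\chi_\Sigma$ and using the Sobolev and H\"older inequalities gives
\begin{equation}\label{eq:test}
S^2a^2\le\int_\Sigma cw_+^2\,dx+\delta a,\qquad S^2b^2\le\int_\Sigma cw_-^2\,dx+\delta b.
\end{equation}

\begin{lemma}\label{lem:key}
Let $w\in\D$ be an odd solution of~\eqref{eq:lin}, and assume that $-M\le c\le M(1+|x|)^{-4}$ for some $M>0$. If $a\ge4S^{-2}\delta$, then $b\le Ca$, with $C$ depending only on $n$ and $M$.
\end{lemma}

\begin{proof}
We may assume that $b\ge a$, so that also $b\ge4S^{-2}\delta$. Since $(1+|x|)^{-4}\in L^{n/2}(\R^n)$, there is a compact set $K\subset\Sigma$, depending only on $n$ and $M$, such that
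\[
\|M(1+|x|)^{-4}\|_{L^{n/2}(\Sigma\setminus K)}\le S^2/4.
\]
In the first inequality of~\eqref{eq:test}, both $\delta a$ and the integral over $\Sigma\setminus K$ are then at most $S^2a^2/4$. Hence, by H\"older's inequality,
\[
\frac{S^2}2a^2\le M\int_Kw_+^2\,dx\le M\left(\int_Kw_+\,dx\right)^{\frac4{n+2}}a^{\frac{2n}{n+2}}.
\]
The same computation applies to $w_-$, and we obtain
\begin{equation}\label{eq:loc}
a\le C\int_Kw_+\,dx,\qquad b\le C\int_Kw_-\,dx.
\end{equation}

Let $k\coloneqq M+1$ and let $G\coloneqq\int_0^\infty e^{-kt}H_t\,dt$ be the fundamental solution of $-\Delta+k$. It is positive and $\|G\|_1=1/k\le1$. Put $\psi\coloneqq w_+\chi_K$ and
\[
\varphi(x)\coloneqq\int_K\big(G(x-y)-G(x-\bar y)\big)\psi(y)\,dy.
\]
Then $\varphi\in W^{2,2}(\R^n)$ is odd and solves $-\Delta\varphi+k\varphi=\psi$ in $\Sigma$. Since $|x-\bar y|^2=|x-y|^2+4x_ny_n$, the kernel equals
\[
\int_0^\infty e^{-kt}H_t(x-y)\big(1-e^{-x_ny_n/t}\big)\,dt.
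\]
It is thus positive on $\Sigma\times\Sigma$ and at least $1/C$ on $K\times K$. In particular $0\le\varphi\le G*\psi$ in $\Sigma$. By Young's inequality and~\eqref{eq:loc},
\begin{equation}\label{eq:phi}
\|\varphi\|_{L^q(\Sigma)}\le\|\psi\|_q\le Ca\quad\text{for }1\le q\le2^*,\qquad\varphi\ge\frac aC\quad\text{in }K.
\end{equation}

Test the equation for $\varphi$ with $w\chi_\Sigma$ and the equation for $w$ with $\varphi\chi_\Sigma$. This yields
\[
0\le\int_\Sigma\psi w\,dx=\int_\Sigma(\nabla\varphi\cdot\nabla w+k\varphi w)\,dx=\int_\Sigma\big((c+k)w+g\big)\varphi\,dx.
\]
As $1\le c+k\le2M+1$, it follows from~\eqref{eq:loc} and~\eqref{eq:phi} that
\[
\frac{ab}C\le\int_\Sigma w_-\varphi\,dx\le(2M+1)\int_\Sigma w_+\varphi\,dx+\int_\Sigma g\varphi\,dx\le Ca(a+\delta)\le Ca^2.
\]
Dividing by $a$ finishes the proof.
\end{proof}

For the rest of this section, $C$ denotes positive \emph{universal} constants, that is, constants depending only on the quantities listed in Theorem~\ref{th:energy}. We fix any $\delta>2\df$ and prove the three estimates with $\delta$ in place of $\df$. The theorem follows by letting $\delta\downarrow2\df$.

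\subsection{Preliminary estimates}
If $v$ and $\Delta v$ are bounded in $\R^n$, then $v=H_t*v-\int_0^tH_s*\Delta v\,ds$ for all $t>0$. Since $\|H_s\|_1=1$ and $\|\nabla H_s\|_1\le Cs^{-1/2}$, we see that $v\in C^1(\R^n)$ and
\begin{equation}\label{eq:heat}
\|v-H_t*v\|_\infty\le t\,\|\Delta v\|_\infty,\qquad\|\nabla v-\nabla(H_t*v)\|_\infty\le C\sqrt t\,\|\Delta v\|_\infty.
\end{equation}
By~\eqref{eq:f1} and~\eqref{eq:decay} we have $\|\Delta u\|_\infty\le C$. Taking $t=1$, we get $\|\nabla u\|_\infty\le C$.

Let $m\coloneqq\int_{\R^n}u^{2^*}dx>0$. Testing~\eqref{eq:main} with $u$ gives
\[
S^2m^{2/2^*}\le\|\nabla u\|_2^2\le f_0\|\kappa\|_\infty\,m\le C.
\]
From $2^*>2$, and by interpolation between $L^2$ and $L^\infty$, we deduce that
\begin{equation}\label{eq:mass}
m\ge1/C\qquad\text{and}\qquad\|\nabla u\|_{2^*}\le C.
\end{equation}
By~\eqref{eq:decay} and~\eqref{eq:mass}, the point $\cO=m^{-1}\int_{\R^n}x\,u^{2^*}dx$ is well defined and $|\cO|\le C$. After a translation we may therefore assume that $\cO=0$, that $0\le u\le C_0$, and that
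\begin{equation}\label{eq:decay2}
u(x)\le C(1+|x|)^{2-n}.
\end{equation}

Choose $\kappa_1\in\R$ such that $h\coloneqq(\kappa-\kappa_1)f(u)$ satisfies $\|h\|_{(2^*)'}\le\delta/2$. We can take $\kappa_1\in[0,\|\kappa\|_\infty]$, because projecting $\kappa_1$ onto this interval does not increase $|\kappa-\kappa_1|$. Now $-\Delta u=\kappa_1f(u)+h$. Consequently, if $T_1,T_2$ are isometries of $\R^n$ and $v_i=u\circ T_i$, then $w=v_1-v_2$ solves~\eqref{eq:lin} with
\[
g=h\circ T_1-h\circ T_2,\qquad c=\kappa_1\frac{f(v_1)-f(v_2)}{v_1-v_2},
\]
where $c\coloneqq0$ on $\{v_1=v_2\}$. The Lipschitz continuity of $f$ and~\eqref{eq:f2} give
\begin{equation}\label{eq:c}
-C\le c\le C\max\{v_1,v_2\}^{p-1},\qquad p-1=\frac4{n-2}.
\end{equation}

\subsection{Starting the planes}
For $\lambda\ge0$, consider the odd function
\[
w_\lambda(x)\coloneqq u(x+\lambda e_n)-u(\bar x+\lambda e_n),
\]
which compares $u$ with its reflection across $\{x_n=\lambda\}$. Let $a(\lambda)$ and $b(\lambda)$ be the norms of $(w_\lambda)_+$ and $(w_\lambda)_-$ in $L^{2^*}(\Sigma)$. By~\eqref{eq:mass},
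\begin{equation}\label{eq:lip}
|a(\lambda)-a(\lambda')|\le\|w_\lambda-w_{\lambda'}\|_{2^*}\le2\|\nabla u\|_{2^*}|\lambda-\lambda'|\le C|\lambda-\lambda'|.
\end{equation}
Where $w_\lambda>0$, inequalities~\eqref{eq:c} and~\eqref{eq:decay2} give $c\le C(1+|x+\lambda e_n|)^{-4}$. The norm of this function in $L^{n/2}(\Sigma)$ is at most $C\lambda^{-2}$, and so at most $S^2/2$ when $\lambda$ exceeds or equals a universal $\lambda_0>0$. From~\eqref{eq:test} we infer that
\begin{equation}\label{eq:start}
a(\lambda)\le2S^{-2}\delta\quad\text{for all }\lambda\ge\lambda_0.
\end{equation}

\subsection{Reaching the center of mass}
We claim that
\begin{equation}\label{eq:planes}
a(\lambda)\le C\delta\quad\text{for all }\lambda\ge0.
\end{equation}
Only the case $a(\lambda)>4S^{-2}\delta$ needs an argument. In that case, \eqref{eq:lip} and~\eqref{eq:start} provide $\lambda_\star\in(\lambda,\lambda_0)$ with $a(\lambda_\star)=4S^{-2}\delta$. As $\lambda_0$ is universal, both terms in $w_{\lambda_\star}$ are bounded by $C(1+|x|)^{2-n}$. In view of~\eqref{eq:c}, Lemma~\ref{lem:key} applies with a universal $M$, and so $b(\lambda_\star)\le C\delta$.

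Since the center of mass is the origin, $\int_{\R^n}x_n\,u(x+\lambda_\star e_n)^{2^*}dx=-\lambda_\star m$. Folding this integral onto $\Sigma$, we find
\begin{align*}
\lambda_\star m&=\int_\Sigma x_n\Big(u(\bar x+\lambda_\star e_n)^{2^*}-u(x+\lambda_\star e_n)^{2^*}\Big)\,dx\\
&\le2^*\int_\Sigma x_n\,u(\bar x+\lambda_\star e_n)^p\,(w_{\lambda_\star})_-\,dx\le C\,\big\|(1+|x|)^{-n-1}\big\|_{(2^*)'}\,b(\lambda_\star)\le C\delta.
\end{align*}
Thus $\lambda_\star\le C\delta$ by~\eqref{eq:mass}, and~\eqref{eq:lip} gives $a(\lambda)\le a(\lambda_\star)+C\lambda_\star\le C\delta$. This proves~\eqref{eq:planes}. Of course, the same is true with any unit vector in the role of $e_n$.

\subsection{Approximate radial symmetry}
Apply~\eqref{eq:planes} with $\lambda=0$ in two opposite directions. The result is that $\|u-u_\Theta\|_{2^*}\le C\delta$ for every reflection $\Theta$ across a hyperplane through the origin. Every orthogonal map is a product of at most $n$ such reflections. By the triangle inequality, $w\coloneqq u-u_\Theta$ therefore satisfies $\|w\|_{2^*}\le C\delta$ for all $\Theta\in O(n)$.

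Testing~\eqref{eq:lin} with $w$ and using~\eqref{eq:c}, we get
\[
\|\nabla w\|_2^2\le C\|u\|_{2^*}^{p-1}\|w\|_{2^*}^2+\delta\|w\|_{2^*}\le C\delta^2,
\]
which is~\eqref{eq:D12}. Moreover $\|\Delta w\|_\infty\le C$, so~\eqref{eq:heat} gives
\[
\|w\|_\infty\le\|H_t\|_{(2^*)'}\|w\|_{2^*}+Ct\le Ct^{-\frac{n-2}4}\delta+Ct.
\]
The choice $t=\delta^{4/(n+2)}$ proves~\eqref{eq:Linfty}, since $O(n)$ acts transitively on each sphere about the origin.

\subsection{Approximate monotonicity}
Up to a rotation, it is enough to prove~\eqref{eq:mon} at $x=\lambda e_n$ with $\lambda>0$. There $2\partial_ru(x)=\partial_nw_\lambda(0)$. Because $w_\lambda$ is odd,
\[
\partial_n(H_t*w_\lambda)(0)=2\int_\Sigma\frac{y_n}{2t}H_t(y)\,w_\lambda(y)\,dy\le2\|\nabla H_t\|_{(2^*)'}\,a(\lambda)\le Ct^{-\frac n4}\delta,
\]
where we used~\eqref{eq:planes}. By~\eqref{eq:heat}, $\partial_ru(x)\le Ct^{-n/4}\delta+C\sqrt t$. Taking again $t=\delta^{4/(n+2)}$, we arrive at~\eqref{eq:mon}. The proof of Theorem~\ref{th:energy} is complete.\qed

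\begin{remark}\label{rem:sharp}
The exponents in~\eqref{eq:Linfty} and~\eqref{eq:D12} cannot be increased. Let $f(s)=s^p$ and let $U(x)=(n(n-2))^{\frac{n-2}4}(1+|x|^2)^{-\frac{n-2}2}$, so that $\Delta U+U^p=0$. Fix a nonzero $\zeta\in C_c^\infty(B_1)$ with small $C^2$ norm, equal to $x_1x_2$ times a radial function. For $\ell\in(0,1)$, the function $u=U+\ell^2\zeta(\cdot/\ell)$ solves~\eqref{eq:main} with $\kappa=-u^{-p}\Delta u$. This coefficient takes values in $[\frac12,2]$ and equals $1$ outside $B_\ell$. The hypotheses of Theorem~\ref{th:energy} thus hold uniformly in $\ell$, with $\df\le C\ell^{(n+2)/2}$, and $\cO=0$ because $u(-x)=u(x)$. If $\Theta$ is a quarter turn in the $(x_1,x_2)$-plane, then $u-u_\Theta=2\ell^2\zeta(\cdot/\ell)$. Its norms in $L^\infty(\R^n)$ and $\D$ are positive multiples of $\ell^2$ and $\ell^{(n+2)/2}$.
\end{remark}

\section{Proof of Theorem~\ref{th:slow}}

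\noindent
In this section, \emph{universal} constants $C$ depend only on $n$, $C_0$, $f_0$, $L$, $\|\kappa\|_\infty$, $\mu$, $\nu$, and $R_0$. We write $\eps\coloneqq\defi(\kappa)>0$. As $u$ and $\Delta u$ are bounded, \eqref{eq:heat} shows that $u\in C^1(\R^n)$.

Suppose that, for some $\eta\in(0,1]$,
\begin{equation}\label{eq:eta}
\eta\,|x|^{\mu+2-n}\le u(x)\le\eta^{-1}|x|^{-\nu}\quad\text{for all }|x|\ge R_0.
\end{equation}
In the first three steps we show that
\begin{equation}\label{eq:claim}
\eps\ge\frac{\eta^N}C,\qquad\text{where }N\coloneqq\frac{2n}\nu+\frac{n-2}\mu+\frac{2(n-2)^2}{\mu\nu}.
\end{equation}

\subsection{A family of Kelvin transforms}
Set
\[
D\coloneqq\big((4R_0)^{n-2}\eta^{-2}\big)^{1/\nu}\ge R_0,\qquad\xi\coloneqq(R_0-D)e_n,
\]
and note that $|\xi|\le D$. For $R>0$ and $0<|x|\le1$, define
\[
v(x)\coloneqq u(\xi+Rx),\qquad v^*(x)\coloneqq|x|^{2-n}u\Big(\xi+\frac{Rx}{|x|^2}\Big),\qquad w_R\coloneqq v^*-v.
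\]
The function $w_R$ vanishes on $\partial B_1$. By~\eqref{eq:eta} and the choice of $D$,
\begin{equation}\label{eq:neg}
w_{2D}(e_n/2)=2^{n-2}u\big((R_0+3D)e_n\big)-u(R_0e_n)\le2^{n-2}\eta^{-1}D^{-\nu}-\eta R_0^{2-n}<0.
\end{equation}

Write $t=|x|^{n-2}\le1$. By the usual formula for the Laplacian of a Kelvin transform, in $B_1\setminus\{0\}$ we have
\[
-\Delta v=R^2\kappa(\xi+Rx)f(v),\qquad-\Delta v^*=R^2\kappa\Big(\xi+\frac{Rx}{|x|^2}\Big)\,t^{-p}f(tv^*).
\]
Let $s\coloneqq\min\{v,v^*\}=v-(w_R)_-$. Both $s$ and $tv^*$ lie in $[0,C_0]$, so~\eqref{eq:f3} and~\eqref{eq:f2} give
\[
t^{-p}f(tv^*)\ge t^{-p}f(ts)\ge f(s)\ge f(v)-LC_0^{p-1}(w_R)_-.
\]
Subtracting the two equations and using~\eqref{eq:f1}, we obtain
\begin{equation}\label{eq:super}
\Delta w_R\le\Lambda R^2\big((w_R)_-+\eps\big)\quad\text{in }B_1\setminus\{0\},
\end{equation}
with $\Lambda\coloneqq\max\{1,\,LC_0^{p-1}\|\kappa\|_\infty,\,f_0C_0^p\}$.

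\subsection{A lower barrier}
From now on $R\in[\rho,2D]$, where $\rho\coloneqq\Lambda^{-1/2}$. Let
\[
r\coloneqq\frac\rho{2D}\left(\frac\eta{2C_0(3D)^{n-2}}\right)^{1/\mu}<1.
\]
If $0<|x|\le r$, then $R/|x|\ge2D$, and so $R_0\le\big|\xi+Rx/|x|^2\big|\le3D/|x|$. The lower bound in~\eqref{eq:eta} yields $v^*(x)\ge\eta(3D)^{2-n}|x|^{-\mu}\ge2C_0$. Hence
\[
w_R\ge1\quad\text{for }0<|x|\le r.
\]
It follows that $b(R)\coloneqq\sup(w_R)_-$ is a maximum over the fixed annulus $\{r\le|x|\le1\}$, and is therefore continuous in $R$.

Put $F\coloneqq\Lambda R^2(b(R)+\eps)$. The function
\[
\beta(x)\coloneqq r^{n-2}\big(|x|^{2-n}-1\big)-\frac F{2n}\big(1-|x|^2\big)
\]
satisfies $\Delta\beta=F$ in the annulus and $\beta\le w_R$ on its boundary. By~\eqref{eq:super} and the maximum principle, $w_R\ge\beta$ in the annulus. Since $|x|^{2-n}-1\ge1-|x|\ge\frac12(1-|x|^2)$, we have $\beta\ge\frac12(1-|x|^2)(r^{n-2}-F)$ there. We conclude that
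\begin{equation}\label{eq:b}
b(R)\le\frac12\Big(\Lambda R^2\big(b(R)+\eps\big)-r^{n-2}\Big)_+\quad\text{for all }R\in[\rho,2D].
\end{equation}

\subsection{Moving the sphere}
At $R=\rho$, inequality~\eqref{eq:b} gives $b(\rho)\le\eps$. On the other hand, $b(2D)>0$ by~\eqref{eq:neg}. By continuity, there is $R\in[\rho,2D]$ with $0<b(R)\le\eps$. For this $R$ the right-hand side of~\eqref{eq:b} is positive, whence
\[
r^{n-2}<2\Lambda R^2\eps\le8\Lambda D^2\eps.
\]
Now $D$ and $r$ are universal multiples of $\eta^{-\frac2\nu}$ and $\eta^{\frac2\nu+\frac1\mu+\frac{2(n-2)}{\mu\nu}}$, respectively. This proves~\eqref{eq:claim}.

\subsection{Approximate radial symmetry}
Let $\sigma\le\sigma_0\coloneqq1/(2N)$. If $\eps\le1$, then~\eqref{eq:slow} is~\eqref{eq:eta} with $\eta=\eps^\sigma/C_0$. By~\eqref{eq:claim} we get $C\eps\ge\eps^{N\sigma}\ge\eps^{1/2}$, that is, $\eps\ge C^{-2}$. In all cases, then, \eqref{eq:gap} holds for a universal $\gamma\in(0,e^{-2}]$.

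Take $\vartheta\coloneqq1/|\log\gamma|$, so that $\eps^\vartheta\ge\gamma^\vartheta=1/e$. Estimate~\eqref{eq:slow1} is now immediate from $0\le u\le C_0$.

Finally, let $\kappa\in C^{0,\tau}(\R^n)$. By~\eqref{eq:heat}, \eqref{eq:f2}, and~\eqref{eq:f3}, the function $f(u)$ is bounded and Lipschitz, with bounds determined by $n$, $C_0$, $f_0$, $L$, and $\|\kappa\|_\infty$. The interior Schauder estimate on unit balls, see~\cite[Chapter~4]{gt}, gives
\[
\|u\|_{C^2(\R^n)}\le C(n,\tau)\Big(\|u\|_\infty+\|\kappa f(u)\|_{C^{0,\tau}(\R^n)}\Big)\le C'\left(1+[\kappa]_{C^{0,\tau}(\R^n)}\right),
\]
with $C'$ depending only on those five quantities and $\tau$. The same bound holds for $u_\Theta$. Since $\eps^{\vartheta/2}\ge e^{-1/2}$, estimate~\eqref{eq:slow2} follows after enlarging $C'$. The proof of Theorem~\ref{th:slow} is complete.\qed

\end{document}
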